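\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm,bottom=40mm,left=30mm,right=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cc}{\mathfrak{c}}

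\begin{document}
\title{Strong sensitivity and extensions of maximal nilfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_d$ be the maximal $d$-step nilfactor of a minimal system $(X,T)$, where $1\le d\le\infty$. Ye and Yu asked for a family $\F$ such that $(X,T)$ is strongly $\F$-sensitive exactly when $X\to X_\infty$ is not proximal. They also asked whether strong sensitivity can detect $d$-step almost automorphy for finite $d$. We answer both questions, in every order.

(1) There is an explicit family for which strong sensitivity means that $X\to X_d$ is not proximal. No family with the Ramsey property does this.
(2) There is an explicit family, and also a single ultrafilter, for which strong sensitivity means that $X\to X_d$ is not almost one-to-one.
(3) For $d\ge2$ there is no family for which strong sensitivity means that $X\to X_d$ is not a conjugacy.

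We also determine the minimal systems that are strongly sensitive for the family of sets of $d$-recurrence.
\end{abstract}

\maketitle

\section{Introduction}

In this paper a \emph{system} $(X,T)$ consists of a compact metric space $X$, with metric $\rho$, and a homeomorphism $T$ of $X$. Non-invertible maps are treated in Remark~\ref{noninv}. We begin with the background and then state our results.

For $\delta>0$ and $x,y\in X$ put
$$D_\delta(x,y)=\{n\in\Z_+:\rho(T^nx,T^ny)>\delta\}.$$
A \emph{family} is a collection $\F$ of subsets of $\Z_+$ that is closed under taking supersets. Following Ye and Yu \cite{YY}, we call $(X,T)$ \emph{strongly $\F$-sensitive} if, for some $\delta>0$, every opene (open and non-empty) set contains points $x,y$ with $D_\delta(x,y)\in\F$.

The family of non-empty sets gives ordinary sensitivity, and Auslander and Yorke \cite{AY} showed that a minimal system is sensitive precisely when it is not equicontinuous. Sensitivity along families goes back to Moothathu \cite{M}, in a form where the pair may change with the time $n$. For that form and the family of thick sets, Huang, Kolyada and Zhang \cite{HKZ} proved that a minimal system is sensitive precisely when it is not almost automorphic.

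For a minimal system let $X_D$ be the maximal distal factor, and let $\pi_d:X\to X_d$ be the map onto the maximal $d$-step nilfactor, $d\in\N\cup\{\infty\}$. Ye and Yu \cite[Theorems B, C, D]{YY} proved three dichotomies for strong sensitivity. The family $\F_{fip}$ of sets containing arbitrarily long finite IP-sets detects whether $\pi_\infty$ is almost one-to-one. The families $\F_{ip}$ of IP-sets and $\F_t$ of thick sets detect, respectively, whether $X\to X_D$ is almost one-to-one and whether it is proximal. They left two problems open \cite[Section 1]{YY}.
\begin{itemize}
\item Find a family $\F$ such that a minimal system is strongly $\F$-sensitive if and only if $\pi_\infty$ is not proximal.
\item For $d\in\N$, find a family that detects $d$-step almost automorphy, that is, whether $\pi_d$ is almost one-to-one.
\end{itemize}
For the second problem they tried the family $\F_{Poin_d}$ of sets of $d$-recurrence. They proved one implication and disproved the other.

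Later work has extended such dichotomies to tuples \cite{LZ,LY2}, to group actions \cite{LY1}, and to other notions of sensitivity and equicontinuity \cite{LY3,LY4}. To our knowledge the two problems have remained open.

Our solution rests on an operation that compares a set with its own complement. Given a family $\F$, let $\F^\sharp$ consist of the sets $D\subset\Z_+$ for which there is $m\in\Z_+$ such that
\begin{equation}\label{sharp}
\{n\in\Z_+: n+J\subset D\}\in\F\quad\text{for every finite } J\subset\Z_+\setminus D\text{ with }J\subset[m,\infty).
\end{equation}
Enlarging $D$ leaves fewer sets $J$ to test and enlarges the left side, so $\F^\sharp$ is a family. Membership in it is unaffected by translating $D$ or changing finitely many of its elements.

Let $\cP_0$ be the family of infinite sets, let $\cP_j=\F_{Poin_j}$ for $j\in\N$, and let $\cP_\infty=\F_{fip}$. We agree that $\infty-1=\infty$. Our main results are the following.

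\begin{thmx}\label{A}
Let $d\in\N\cup\{\infty\}$. For a minimal system $(X,T)$ the following are equivalent:
\begin{enumerate}
\item $(X,T)$ is strongly $\cP_{d-1}^\sharp$-sensitive;
\item $\pi_d:X\to X_d$ is not proximal.
\end{enumerate}
\end{thmx}

Thus $\F_{fip}^\sharp$ solves the first problem. The next theorem solves the second in two ways.

\begin{thmx}\label{B}
Let $d\in\N\cup\{\infty\}$. There is an ultrafilter $p_d$ on $\N$ such that, for every minimal system $(X,T)$, the following are equivalent:
\begin{enumerate}
\item $(X,T)$ is strongly $(\F_{fip}\cup\cP_{d-1}^\sharp)$-sensitive;
\item $(X,T)$ is strongly $p_d$-sensitive;
\item the map $x\mapsto p_d\text{-}\lim_nT^nx$ has no point of continuity;
\item $\pi_d:X\to X_d$ is not almost one-to-one.
\end{enumerate}
\end{thmx}

The ultrafilter $p_d$ is not explicit. It is obtained by a transfinite recursion, in ZFC. We next identify the property that $\F_{Poin_d}$ does detect.

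\begin{thmx}\label{C}
Let $d\in\N$. For a minimal system $(X,T)$ the following are equivalent:
\begin{enumerate}
\item $(X,T)$ is strongly $\F_{Poin_d}$-sensitive;
\item there is no fibre of $\pi_d$ on which $\pi_{d+1}$ is injective.
\end{enumerate}
\end{thmx}

In particular, a minimal system that is not strongly $\F_{Poin_d}$-sensitive is $(d+1)$-step almost automorphic. The conclusion obtained in \cite[Section 5.2]{YY} was $\infty$-step almost automorphy.

The last theorem shows that the remaining dichotomies one might hope for do not exist.

\begin{thmx}\label{D}
\begin{enumerate}
\item For no $d\in\N\cup\{\infty\}$ can $\cP_{d-1}^\sharp$ be replaced in Theorem~\ref{A} by a family with the Ramsey property.
\item Let $2\le d\le\infty$. There is no family $\F$ such that a minimal system is strongly $\F$-sensitive if and only if $\pi_d$ is not a conjugacy.
\end{enumerate}
Both assertions also hold with $X\to X_D$ in place of $\pi_d$.
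\end{thmx}

Table~\ref{tab} collects the results. Each entry gives families for which strong sensitivity is equivalent to the stated property of the factor map. Entries without a citation are proved here. The middle column can be filled with ultrafilters, whereas no entry in the last column can have the Ramsey property.

\begin{table}[ht]
\caption{Dichotomies for strong sensitivity}\label{tab}
\small
\begin{tabular}{|l|c|c|c|}
\hline
factor & not a conjugacy & not almost one-to-one & not proximal\\
\hline
$X_1$ & non-empty sets \cite{AY} & $\F_{fip}\cup\cP_0^\sharp$, or $p_1$ & $\cP_0^\sharp$\\
\hline
$X_d$, $2\le d<\infty$ & no family & $\F_{fip}\cup\cP_{d-1}^\sharp$, or $p_d$ & $\cP_{d-1}^\sharp$\\
\hline
$X_\infty$ & no family & $\F_{fip}$ \cite{YY}, or $p_\infty$ & $\F_{fip}^\sharp$\\
\hline
$X_D$ & no family & $\F_{ip}$ \cite{YY}, or a minimal idempotent & $\F_t$ \cite{YY}\\
\hline
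\end{tabular}
\end{table}

The idea behind Theorem~\ref{A} is as follows. Let $(x,z)$ be a distal pair in a fibre of $\pi_d$. Whenever the orbit of a third point $y$ is close to that of $x$, it is far from that of $z$. For generic $y$, the orbit of $(x,y)$ approaches $(z,y)$ along large sets of times. So every finite pattern of closeness of $(x,y)$ reappears, many times, as a pattern of separation.

Section~\ref{pre} contains definitions and two lemmas. In Section~\ref{secsharp} we prove Theorem~\ref{A} and the explicit part of Theorem~\ref{B}. Section~\ref{secultra} deals with ultrafilters and completes Theorem~\ref{B}. Theorems~\ref{C} and~\ref{D} are proved in Sections~\ref{secpoin} and~\ref{secneg}.

\section{Preliminaries}\label{pre}

We fix notation and list the known results that will be used. General references are \cite{Aus,F}.

\subsection{Systems and extensions}
We write $T$ and $\rho$ for the map and the metric of every system, and $N(x,U)=\{n\in\Z_+:T^nx\in U\}$. A pair $(x,y)$ is \emph{proximal} if $\inf_{n\ge0}\rho(T^nx,T^ny)=0$, and $P(X)$ is the set of such pairs. A proximal pair that is a minimal point of $X\times X$ lies on the diagonal. A system is \emph{distal} if $P(X)$ is the diagonal. Products of distal systems are distal, and all their orbit closures are minimal.

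Let $\pi:X\to Y$ be a factor map between minimal systems. It is semi-open, so preimages of dense sets are dense. By uniform continuity, for each $\delta>0$ there is $\delta'>0$ with
\begin{equation}\label{lift}
D_\delta(\pi x,\pi y)\subset D_{\delta'}(x,y)\qquad(x,y\in X).
\end{equation}
Hence strong $\F$-sensitivity passes from $Y$ to $X$.

The map $\pi$ is \emph{proximal} if any two points of a fibre are proximal, and \emph{almost one-to-one} if some fibre is a singleton. In the latter case $\pi$ is proximal, and the singleton fibres form dense $G_\delta$ sets in $X$ and in $Y$. If $\pi$ is not almost one-to-one, the diameters of its fibres are bounded away from $0$ \cite[Proposition 4.4]{HKZ}.

\subsection{Nilfactors}
Let $FS(n_1,\dots,n_k)$ be the set of sums $\sum_{i\in\alpha}n_i$ with $\emptyset\ne\alpha\subset\{1,\dots,k\}$. When all $n_i$ lie in $\N$, it is called a \emph{finite IP-set of length $k$}.

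For $d\in\N$, a pair $(x,y)$ belongs to $\RP^{[d]}$ if for each $\ep>0$ there are $x',y'$ within $\ep$ of $x,y$, and integers $n_1,\dots,n_d$, such that $\rho(T^nx',T^ny')<\ep$ for all $n\in FS(n_1,\dots,n_d)$. Put $\RP^{[0]}=X\times X$ and $\RP^{[\infty]}=\bigcap_d\RP^{[d]}$.

For a minimal system these are decreasing closed invariant equivalence relations containing $P(X)$. A minimal system is a \emph{$d$-step pro-nilsystem} if $\RP^{[d]}$ is the diagonal. This means that it is an inverse limit of minimal nilsystems, of step at most $d$ when $d$ is finite. Such systems are distal, and $X_d=X/\RP^{[d]}$ is the largest factor of $X$ of this kind. For these facts see \cite{HKM,SY,DDMSY}.

\subsection{Families and ultrafilters}
A family has the \emph{Ramsey property} if, whenever it contains $D_1\cup D_2$, it contains $D_1$ or $D_2$. For $j\in\N$, a set $D$ belongs to $\cP_j=\F_{Poin_j}$ if for every invertible probability preserving system and every set $A$ with $\mu(A)>0$ there is a non-zero $n\in D$ with
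$$\mu(A\cap T^{-n}A\cap\dots\cap T^{-jn}A)>0.$$
By Furstenberg and Katznelson \cite{FK}, $\F_{fip}\subset\cP_j$ for all $j$.

An ultrafilter $p$ on $\Z$ acts on each system by $px=p\text{-}\lim_nT^nx$. This action commutes with $T$ and with factor maps, and it preserves closed invariant sets. On a distal system it is bijective. We identify an ultrafilter on $\N$ with the ultrafilter on $\Z$, and with the family, that it generates.

For $j\in\Z_+$ let $H_j$ be the set of non-principal ultrafilters on $\Z$ that act as the identity on every minimal $j$-step pro-nilsystem. Thus $H_0$ contains all non-principal ultrafilters. The sets $H_j$ are compact and decreasing, and we put $H_\infty=\bigcap_jH_j$. For $0\le j\le\infty$ let
$$\cN_j=\{D\subset\Z_+: D\in p\text{ for some }p\in H_j\}.$$

For $j\in\N$, a \emph{Nil$_j$ Bohr$_0$-set} is a subset of $\Z$ containing the return times of a point of a $j$-step nilsystem to one of its neighbourhoods. These sets form a filter $\F_{j,0}$ \cite{HSY}. So $D\in\cN_j$ means that $D\setminus\{0\}$ meets all of them, that is, lies in the dual family $\F_{j,0}^*$. We have
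\begin{equation}\label{PN}
\cP_j\subset\cN_j\qquad(0\le j\le\infty).
\end{equation}
This is trivial for $j=0$ and is \cite[Corollary D]{HSY} for $j\in\N$. The case $j=\infty$ then follows by compactness.

\subsection{Technical lemmas}
The first lemma restates results of Shao and Ye and of Huang, Shao and Ye with positive times.

\begin{lem}\label{RP}
Let $(X,T)$ be minimal, $j\in\Z_+$ and $x,z\in X$. The following are equivalent:
\begin{enumerate}
\item $(x,z)\in\RP^{[j]}$;
\item for each neighbourhood $V$ of $z$, $N(x,V)$ contains a finite IP-set of length $j+1$;
\item for each neighbourhood $V$ of $z$, $N(x,V)\in\cP_j$;
\item $z=px$ for some $p\in H_j$.
\end{enumerate}
\end{lem}

\begin{proof}
For $j=0$ all four statements hold by minimality, so let $j\ge1$. If arbitrary integers are allowed as times and as generators, then (1)$\Leftrightarrow$(2) is \cite[Theorem 3.2]{SY} and (1)$\Leftrightarrow$(3) is \cite[Theorem E]{HSY}. In particular (2) implies (1).

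Assume (1), and let $V$ be an open neighbourhood of $z$. If $F\subset\Z$ is finite and $T^nx\in V$ for all $n\in F$, then $\bigcap_{n\in F}T^{-n}V$ is a neighbourhood of the recurrent point $x$. So there is an IP-set $S$, with generators $m_1,m_2,\dots$ as large as we like, such that $F+S\subset N(x,V)\setminus\{0\}$.

Take $F=FS(n_1,\dots,n_{j+1})$ as given by \cite{SY}. The generators $n_i+m_i$ then give (2). For (3), let $\mu(A)>0$. By \cite{HSY} there is $n\in\Z$ such that $T^nx\in V$ and $A'=\bigcap_{i=0}^jT^{-in}A$ has positive measure. Take $F=\{n\}$. By \cite{FK} there is $m\in S$ with $\mu(\bigcap_{i=0}^jT^{-im}A')>0$, and $n+m$ is the required time.

If (3) holds, then by \eqref{PN} and compactness some $p\in H_j$ contains all the sets $N(x,V)$. This gives (4). Finally, (4) implies $\pi_jz=p\pi_jx=\pi_jx$, which is (1).
\end{proof}

The second lemma is related to the description of the enveloping group of a pro-nilsystem in \cite{QZ}. We give a direct proof.

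\begin{lem}\label{equi}
Let $Y$ be a minimal $d$-step pro-nilsystem, $d\in\N\cup\{\infty\}$. Then $H_{d-1}$ acts on $Y$ as a uniformly equicontinuous set of homeomorphisms.
\end{lem}

\begin{proof}
For $d=\infty$ the action is trivial. Let $d\in\N$. Suppose that $\rho(u_k,v_k)\to0$, while $\rho(q_ku_k,q_kv_k)\ge\ep>0$ for some $q_k\in H_{d-1}$.

The orbit closure $M_k$ of $(u_k,v_k)$ is minimal. By Lemma~\ref{RP}, the points $(u_k,v_k)$ and $(q_ku_k,q_kv_k)$ are $\RP^{[d-1]}$-related in $M_k$. This relation is symmetric, so the same lemma gives a finite IP-set $F_k$ of length $d$ with
$$\rho(T^nq_ku_k,T^nq_kv_k)<\rho(u_k,v_k)+1/k\qquad(n\in F_k).$$
Any limit point of $(q_ku_k,q_kv_k)$ is therefore an off-diagonal pair in $\RP^{[d]}(Y)$, a contradiction. The maps are bijective because $Y$ is distal.
\end{proof}

\section{Strong $\G^\sharp$-sensitivity}\label{secsharp}

Throughout this section $(X,T)$ is minimal, $d\in\N\cup\{\infty\}$, and $\G$ is any family with $\cP_{d-1}\subset\G\subset\cN_{d-1}$. Call a set $R\subset X\times X$ \emph{generic} if it is a $G_\delta$ set and $\{y:(x,y)\in R\}$ is dense for every $x\in X$.

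\subsection{Proximal extensions}
We prove the following stronger form of Theorem~\ref{A}.

\begin{thm}\label{thmA}
The following are equivalent:
\begin{enumerate}
\item $(X,T)$ is strongly $\G^\sharp$-sensitive;
\item for some $\delta>0$, $D_\delta(x,y)\in\G^\sharp$ for all $(x,y)$ in a generic set;
\item $\pi_d$ is not proximal.
\end{enumerate}
\end{thm}

The device of moving one point to a regionally proximal partner while a second point returns to itself is taken from \cite[Section 4.2]{YY}, where an invariant measure supplies the second point. We need a version for finite orders and generic pairs.

\begin{lem}\label{generic}
Let $K\subset\RP^{[d]}$ be a closed set whose first projection is $X$. There is a generic set $R$ with the following property. For each $(x,y)\in R$ there is $z$ with $(x,z)\in K$ such that, for every neighbourhood $W$ of $(z,y)$ and every positive integer $k\le d$, the set $N((x,y),W)$ contains a finite IP-set of length $k$.
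\end{lem}

\begin{proof}
Fix $m\in\N$ and put $k=\min\{m,d\}$. Let $O_m$ be the set of pairs $(x,y)$ for which there are $(x',z)\in K$ and a finite IP-set $F$ of length $k$ with
$$\rho(x,x')<1/m,\qquad\rho(T^nx,z)<1/m,\qquad\rho(T^ny,y)<1/m\qquad(n\in F).$$
This set is open. We show that its sections are dense.

Let $x\in X$, and let $U$ be opene with $\diam U<1/m$. Choose $z$ with $(x,z)\in K$ and $t\in\Z$ with $T^tz\in U$. Put $V=B(z,1/m)\cap T^{-t}U$. By Lemma~\ref{RP}, $N(x,V)$ contains a finite IP-set $FS(n_1,\dots,n_{k+1})$. Let $y=T^{t+n_{k+1}}x$, which lies in $U$. For $n\in FS(n_1,\dots,n_k)$ we have $T^nx\in V$ and $T^ny\in T^tV\subset U$. Hence $(x,y)\in O_m$.

By Baire's theorem $R=\bigcap_mO_m$ is generic. For $(x,y)\in R$, take witnesses $(x_m',z_m)\in K$ and pass to a convergent subsequence. The limit is a pair $(x,z)\in K$ with the required property.
\end{proof}

\begin{prop}\label{sens}
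Suppose that $\pi_d$ is not proximal. Then there are $\delta>0$ and a generic set $R$ such that, for every $(x,y)\in R$, the set $D=D_\delta(x,y)$ satisfies
\begin{equation}\label{star}
\{n\in\Z_+:n+J\subset D\}\in\cP_{d-1}\quad\text{for every finite }J\subset\Z_+\setminus D.
\end{equation}
\end{prop}

\begin{proof}
Assume first that $d=\infty$ or that $X$ is distal. Let $K$ be the $\omega$-limit set of a non-proximal pair in $\RP^{[d]}$. It is a closed invariant subset of $\RP^{[d]}$, it projects onto $X$, and $\rho>2\delta$ on $K$ for some $\delta>0$. Take $R$ from Lemma~\ref{generic}, let $(x,y)\in R$, and let $z$ be the corresponding point. Then
\begin{equation}\label{visit}
N((x,y),W)\in\cP_{d-1}\quad\text{for every neighbourhood $W$ of }(z,y).
\end{equation}
For $d=\infty$ this is the conclusion of Lemma~\ref{generic}. If $d$ is finite and $X$ is distal, the orbit closure of $(x,y)$ is minimal and contains $(z,y)$. Then \eqref{visit} follows from Lemma~\ref{RP}, (2)$\Rightarrow$(3), applied to that orbit closure with $j=d-1$.

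Let $J\subset\Z_+\setminus D$ be finite. For $i\in J$ we have $\rho(T^ix,T^iy)\le\delta$ and $\rho(T^ix,T^iz)>2\delta$, so $\rho(T^iz,T^iy)>\delta$. Thus
$$W=\{(u,v):\rho(T^iu,T^iv)>\delta\text{ for all }i\in J\}$$
is a neighbourhood of $(z,y)$. Since $N((x,y),W)=\{n\in\Z_+:n+J\subset D\}$, we obtain \eqref{star}.

Now let $d$ be finite and $X$ arbitrary. If $\pi_\infty$ is not proximal, use the case $d=\infty$ and the inclusion $\cP_\infty\subset\cP_{d-1}$. If $\pi_\infty$ is proximal, then $\RP^{[d]}\neq\RP^{[\infty]}$. So $X_\infty$ is distal but is not a $d$-step pro-nilsystem, and the first part of the proof applies to it. The preimage of a generic set under $\pi_\infty\times\pi_\infty$ is generic, and \eqref{star} passes to supersets of $D$. The conclusion for $X$ therefore follows from \eqref{lift}.
\end{proof}

\begin{prop}\label{insens}
Suppose that $\pi_d$ is proximal, and let $\delta>0$. Then $D_\delta(x,y)\notin\cN_{d-1}^\sharp$ whenever $x$ and $y$ are sufficiently close.
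\end{prop}

\begin{proof}
Write $\pi=\pi_d$. For $\gamma>0$, the open sets $\{(u,v):\rho(T^iu,T^iv)<\gamma\}$, $i\ge0$, cover the compact set $\RP^{[d]}$. Hence there are $L(\gamma)\in\N$ and $\ep(\gamma)>0$ such that
\begin{equation}\label{unif}
\rho(\pi u,\pi v)<\ep(\gamma)\ \Longrightarrow\ \rho(T^iu,T^iv)<\gamma\text{ for some }0\le i\le L(\gamma).
\end{equation}
Put $L=L(\delta)$. By continuity and Lemma~\ref{equi}, there is $\eta>0$ such that $\rho(u,v)<\eta$ implies
\begin{equation}\label{eta}
\rho(T^iu,T^iv)<\delta\quad(0\le i\le L),\qquad\rho(p\pi u,p\pi v)<\ep(\delta)\quad(p\in H_{d-1}).
\end{equation}

Suppose that $\rho(\pi x,\pi y)<\ep(\eta)$, and put $D=D_\delta(x,y)$. The pair $(\pi x,\pi y)$ is recurrent, as $X_d$ is distal. So by \eqref{unif} there are arbitrarily large $t$ for which $u=T^tx$ and $v=T^ty$ satisfy $\rho(u,v)<\eta$.

For such $t$, the interval $J=\{t,\dots,t+L\}$ misses $D$ by \eqref{eta}. If $n+J\subset D$, then \eqref{unif} gives $\rho(T^n\pi u,T^n\pi v)\ge\ep(\delta)$. By \eqref{eta}, the set of these $n$ belongs to no $p\in H_{d-1}$. Since $t$ is arbitrarily large, $D\notin\cN_{d-1}^\sharp$.
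\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Proposition~\ref{sens} gives (3)$\Rightarrow$(2), and (2)$\Rightarrow$(1) is clear. Since $\G^\sharp\subset\cN_{d-1}^\sharp$, Proposition~\ref{insens} gives (1)$\Rightarrow$(3).
\end{proof}

\subsection{Almost one-to-one extensions}
We now prove the equivalence of (1) and (4) in Theorem~\ref{B}.

\begin{lem}\label{cases}
If $\pi_d$ is not almost one-to-one, then $(X,T)$ is strongly $\F_{fip}$-sensitive or $\pi_d$ is not proximal.
\end{lem}

\begin{proof}
If $\pi_d$ is proximal, then $\RP^{[d]}\subset P(X)\subset\RP^{[\infty]}$, so $\pi_d=\pi_\infty$. By \cite[Theorem B]{YY}, a minimal system for which $\pi_\infty$ is not almost one-to-one is strongly $\F_{fip}$-sensitive.
\end{proof}

\begin{thm}\label{explicit}
$(X,T)$ is strongly $(\F_{fip}\cup\G^\sharp)$-sensitive if and only if $\pi_d$ is not almost one-to-one.
\end{thm}

\begin{proof}
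The ``if'' part follows from Lemma~\ref{cases} and Theorem~\ref{thmA}.

Suppose that $\pi_d$ is almost one-to-one, and let $\delta>0$. There are opene sets $U=\pi_d^{-1}(O)$ of arbitrarily small diameter. Choose one with $\diam U<\delta$, so small that Proposition~\ref{insens} applies to all pairs in it. Then $D_\delta(x,y)\notin\G^\sharp$ for $x,y\in U$.

Each $p\in H_\infty$ acts trivially on $X_d$, so $pU\subset U$. Hence $D_\delta(x,y)\notin p$ for $x,y\in U$, and \eqref{PN} shows that $D_\delta(x,y)\notin\F_{fip}$.
\end{proof}

\section{Strong sensitivity for ultrafilters}\label{secultra}

In this section we complete the proof of Theorem~\ref{B}. Call an ultrafilter on $\N$ \emph{minimal} if it lies in a minimal left ideal of the semigroup $\beta\N$. Such an ultrafilter is non-principal, and it maps each point of each system to a minimal point.

\subsection{Minimal ultrafilters}
For these ultrafilters, strong sensitivity reduces to a question about distal systems.

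\begin{thm}\label{minimal}
Let $p$ be a minimal ultrafilter and $(X,T)$ a minimal system. The following are equivalent:
\begin{enumerate}
\item $(X,T)$ is not strongly $p$-sensitive;
\item $p:X\to X$ has a point of continuity;
\item $\pi:X\to X_D$ is almost one-to-one, and $p$ is continuous on $X_D$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Leftrightarrow$(2). Condition (1) says that there are opene sets $U$ with $\diam pU$ arbitrarily small. This clearly follows from (2).

Conversely, assume (1), and let $O$ be opene and $\gamma>0$. Choose $N$ with $X=\bigcup_{n=0}^NT^{-n}O$. Choose an opene $U$ with $\diam pU$ so small that the sets $pT^nU=T^npU$, $0\le n\le N$, have diameter at most $\gamma$. One of the sets $T^nU$ meets $O$. So the union of all opene $U$ with $\diam pU\le\gamma$ is dense, and Baire's theorem gives (2).

(2)$\Rightarrow$(3). Let $x_0$ be a point of continuity, and let $\Gamma\subset X\times X$ be the closure of the graph of $p$. The set $\Gamma$ is invariant, and its only point over $x_0$ is $(x_0,px_0)$. We claim that
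\begin{equation}\label{graph}
(y,a),(y',a')\in\Gamma\ \text{ and }\ (y,y')\in P(X)\quad\Longrightarrow\quad(a,a')\in P(X).
\end{equation}
Indeed, some ultrafilter $q$ on $\N$ satisfies $qy=qy'=x_0$, and then $qa=qa'=px_0$. Since $(py,py')$ is always a minimal point, it follows that
\begin{equation}\label{kernel}
P(X)=\{(y,y'):py=py'\}.
\end{equation}

Next we show that $P(X)$ is closed. Let $(y,y')$ be a limit of proximal pairs. By \eqref{kernel} there is $a$ with $(y,a),(y',a)\in\Gamma$. Choose an ultrafilter $q$ on $\N$ with $qy=x_0$. Then $qa=px_0=qpy$. The points $(qy',qa)$ and $(qy',qpy')$ lie in $\Gamma$, so $(qpy,qpy')$ is proximal by \eqref{graph}. Hence $(py,py')$ is proximal as well as minimal. Thus $py=py'$, and $(y,y')\in P(X)$.

So $P(X)$ is a closed invariant equivalence relation. Therefore $X_D=X/P(X)$, and $p$ is constant on the fibres of $\pi$.

Condition (1), and hence (2), passes to the factor $X_D$. Applying \eqref{graph} in the distal system $X_D$, we see that the closure of the graph of $p$ there is again a graph. So $p$ is continuous on $X_D$, and hence is a homeomorphism of $X_D$.

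Finally, let $\gamma>0$, and choose an opene $U\subset X$ with $\diam pU\le\gamma$. Let $V$ be the interior of $\pi(U)$. Then $O=pV$ is opene in $X_D$. If $px\in\pi^{-1}(O)$, then $\pi x\in V$, and so $px\in pU$. The set $pX$ is invariant, hence dense. It follows that $\pi^{-1}(O)\subset\overline{pU}$. Thus $\pi$ has fibres of arbitrarily small diameter, and so it is almost one-to-one.

(3)$\Rightarrow$(2). As $p$ is bijective on $X_D$, we can choose $x$ such that the fibre over $p\pi x$ is a singleton. If $x_n\to x$, then $\pi(px_n)\to\pi(px)$, and therefore $px_n\to px$.
\end{proof}

An idempotent acts trivially on distal systems, and its members are IP-sets. So we obtain the following sharpening of \cite[Theorem C]{YY}. It may be compared with the characterization of distality through central sets in \cite{LY4}.

\begin{cor}
Let $u$ be any minimal idempotent of $\beta\N$. A minimal system is strongly $u$-sensitive if and only if $X\to X_D$ is not almost one-to-one.
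\end{cor}

\subsection{The ultrafilter $p_d$}
We now choose a minimal ultrafilter that is continuous on just the right distal systems. Let $\cc$ be the cardinality of the continuum.

\begin{prop}\label{diag}
Let $d\in\N\cup\{\infty\}$. There is a minimal ultrafilter $p_d$ that is continuous on a minimal distal system $Y$ if and only if $Y$ is a $d$-step pro-nilsystem.
\end{prop}

\begin{proof}
Let $\cY$ contain one system from each conjugacy class of minimal distal systems. Every system embeds in the shift over the Hilbert cube, so $|\cY|\le\cc$. Let $E$ be the enveloping semigroup of the distal flow $\prod_{Y\in\cY}Y$. It is a compact space and a group, it acts on each $Y\in\cY$, and the maps $q\mapsto qy$ are continuous.

Let $G$ be the closed subgroup of $E$ consisting of the elements that act trivially on all $(d-1)$-step pro-nilsystems in $\cY$. A non-principal ultrafilter induces an element of $G$ exactly when it lies in $H_{d-1}$.

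\medskip
\noindent\emph{Claim.} Suppose that $Y\in\cY$ is not a $d$-step pro-nilsystem. Let $y_\eta\in Y_\eta\in\cY$ for $\eta\in I$, where $|I|<\cc$. Then the subgroup $S=\{q\in G:qy_\eta=y_\eta\text{ for all }\eta\in I\}$ acts non-trivially on $Y$.

\medskip
The space $Y$ is infinite, hence perfect. Apply Proposition~\ref{sens} to $Y$, obtaining $\delta$ and $R$. By Mycielski's theorem \cite[Theorem 19.1]{K}, the dense $G_\delta$ set $R$ contains all pairs of distinct points of some Cantor set $C\subset Y$.

For distinct $y,y'\in C$ there is $q\in G$ with $\rho(qy,qy')\ge\delta$. Indeed, if $\rho(y,y')>\delta$ we take the identity. Otherwise \eqref{star} with $J=\{0\}$ gives $D_\delta(y,y')\in\cP_{d-1}$, and \eqref{PN} provides $q$.

Define $\Phi:G\to\prod_{\eta\in I}Y_\eta$ by $\Phi(q)=(qy_\eta)_{\eta\in I}$, and put $\Omega=\Phi(G)$. Then $\Phi:G\to\Omega$ is a quotient map whose fibres are the cosets $qS$. Suppose that $S$ acts trivially on $Y$. Then each map $q\mapsto qy$ has the form $f_y\circ\Phi$, with $f_y:\Omega\to Y$ continuous. The $\cc$ maps $f_y$, $y\in C$, are at uniform distance at least $\delta$ from each other.

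On the other hand, by the Stone--Weierstrass theorem, $C(\Omega,\mathbb R)$ has a dense subset of cardinality at most $\max\{|I|,\aleph_0\}<\cc$. Embedding $Y$ in the Hilbert cube, we get the same bound for $C(\Omega,Y)$. This contradiction proves the claim.

\medskip
Consider the pairs $(Y,g)$, where $Y\in\cY$ is not a $d$-step pro-nilsystem and $g:Y\to Y$ is continuous. There are at most $\cc$ of them, so we can list them as $(Y_\xi,g_\xi)$, $\xi<\cc$. We choose recursively points $y_\xi,y_\xi'\in Y_\xi$ with $y_\xi'\neq g_\xi y_\xi$ such that the closed sets
$$C_\xi=\{q\in G:qy_\eta=y_\eta'\text{ for all }\eta\le\xi\}$$
are non-empty.

At stage $\xi$, the set $\{q\in G:qy_\eta=y'_\eta\text{ for all }\eta<\xi\}$ is non-empty by compactness. It is a coset $q_0S$, where $S$ is as in the claim with $I=\xi$. By the claim, two of its elements act differently on $Y_\xi$. So one of them, say $q$, differs from $g_\xi$ at some point $y_\xi$. Put $y_\xi'=qy_\xi$.

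By compactness there is $q\in\bigcap_{\xi<\cc}C_\xi$. It is discontinuous on every member of $\cY$ that is not a $d$-step pro-nilsystem.

The flow $E$ is minimal. The image in $E$ of a minimal left ideal of $\beta\N$ is closed and forward invariant, so it is all of $E$. Hence $q$ is induced by a minimal ultrafilter $p_d$, which lies in $H_{d-1}$. By Lemma~\ref{equi}, $p_d$ is continuous on all minimal $d$-step pro-nilsystems.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The equivalence (1)$\Leftrightarrow$(4) is Theorem~\ref{explicit}. Take $p_d$ from Proposition~\ref{diag}. By Theorem~\ref{minimal}, (2) and (3) are equivalent. They fail exactly when $X\to X_D$ is almost one-to-one and $X_D$ is a $d$-step pro-nilsystem.

In that case $X_D=X_d$, so (4) fails. Conversely, if $\pi_d$ is almost one-to-one, then it is proximal, so $X_D=X_d$. Hence (2) and (3) fail.
\end{proof}

\begin{rem}\label{noninv}
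Suppose that the minimal map $T$ is only continuous and onto, and let $\widetilde X$ be its natural extension. Then $X$ is strongly $\F$-sensitive exactly when $\widetilde X$ is \cite[Section 2.6]{YY}. The projection $\widetilde X\to X$ is proximal, so the two systems have the same distal factors. Moreover $X\to X_d$ is proximal, or almost one-to-one, exactly when $\widetilde X\to X_d$ is. Thus Theorem~\ref{A} and the equivalence of (1), (2) and (4) in Theorem~\ref{B} hold in this setting as well.
\end{rem}

\section{Strong $\F_{Poin_d}$- and $\F_{d,0}^*$-sensitivity}\label{secpoin}

The following theorem contains Theorem~\ref{C}. It also shows that the two families studied in \cite[Section 5.2]{YY} give the same notion of strong sensitivity.

\begin{thm}\label{poin}
Let $(X,T)$ be minimal, $d\in\N$, and $\cP_d\subset\G\subset\cN_d$. Then $(X,T)$ is strongly $\G$-sensitive if and only if there is no fibre of $\pi_d$ on which $\pi_{d+1}$ is injective.
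\end{thm}

\begin{proof}
Write $\pi=\pi_{d+1}$. Suppose that $\pi$ is injective on $\pi_d^{-1}(w)$, and let $\delta>0$. By compactness there are an open set $V\ni w$ and $\ep>0$ such that
$$u,v\in\pi_d^{-1}(V)\ \text{ and }\ \rho(\pi u,\pi v)<\ep\quad\Longrightarrow\quad\rho(u,v)<\delta.$$
By Lemma~\ref{equi} there is an opene $U\subset\pi_d^{-1}(V)$ such that $\rho(p\pi x,p\pi y)<\ep$ for all $x,y\in U$ and $p\in H_d$. Since $H_d$ acts trivially on $X_d$, we also have $px,py\in\pi_d^{-1}(V)$. Hence $\rho(px,py)<\delta$ for all $p\in H_d$, and $D_\delta(x,y)\notin\cN_d$. So $X$ is not strongly $\G$-sensitive.

Now suppose that $\pi$ is injective on no fibre of $\pi_d$. We show that $X$ is strongly $\cP_d$-sensitive.

Assume first that $\pi$ is not almost one-to-one. By Lemma~\ref{cases}, either $X$ is strongly $\F_{fip}$-sensitive, which suffices, or $\pi$ is not proximal. In the second case apply Proposition~\ref{sens} with $d+1$ in place of $d$. Every opene set contains points $x,y$ with $(x,y)\in R$ and $\rho(x,y)\le\delta$. For them, \eqref{star} with $J=\{0\}$ gives $D_\delta(x,y)\in\cP_d$.

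Assume next that $\pi$ is almost one-to-one, and let $X'$ be the dense set of points whose $\pi$-fibre is a singleton. The closed sets
$$B_\gamma=\{\pi_dz_1:(z_1,z_2)\in\RP^{[d+1]},\ \rho(z_1,z_2)\ge\gamma\},\qquad\gamma=1,\tfrac12,\tfrac13,\dots,$$
cover $X_d$, so one of them has non-empty interior. Finitely many of its iterates then cover $X_d$. By uniform continuity, $B_{3\delta}=X_d$ for some $\delta>0$.

Let $U$ be opene. Choose $x_0\in U\cap X'$ and an open set $O\ni\pi x_0$ with $\pi^{-1}(O)\subset U$. There are $z_1,z_2$ with
$$\pi z_1=\pi z_2,\qquad\rho(z_1,z_2)\ge3\delta,\qquad\pi_dz_1=\pi_dx_0.$$
By Lemma~\ref{RP}, $z_1=px_0$ for some $p\in H_d$. By Lemma~\ref{equi}, $pO$ is an open neighbourhood of $\pi z_1=\pi z_2$.

For $i=1,2$ choose $z_i'\in X'$ with $\rho(z_i',z_i)<\delta/2$ and $\pi z_i'\in pO$. Then choose $x_i\in\pi^{-1}(O)\subset U$ with $p\pi x_i=\pi z_i'$, and an open set $O_i\ni\pi z_i'$ with $\pi^{-1}(O_i)\subset B(z_i',\delta/2)$.

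The orbit closure of $(\pi x_1,\pi x_2)$ is minimal. Lemma~\ref{RP}, (4)$\Rightarrow$(3), applied to it gives
$$N((\pi x_1,\pi x_2),O_1\times O_2)\in\cP_d.$$
This set is contained in $D_\delta(x_1,x_2)$, because $\rho(z_1',z_2')>2\delta$.
\end{proof}

In \cite[Section 5.2]{YY} the separation times are taken in $\Z$ rather than $\Z_+$. Theorem~\ref{poin} holds with that convention too. The first half of the proof covers all ultrafilters in $H_d$, and the second half produces positive times.

\begin{cor}
A minimal system that is not strongly $\F_{Poin_d}$-sensitive is $(d+1)$-step almost automorphic. A minimal distal system fails to be strongly $\F_{Poin_d}$-sensitive if and only if it is a $(d+1)$-step pro-nilsystem.
\end{cor}

\begin{proof}
If $\pi_{d+1}$ is injective on a fibre of $\pi_d$, then it has a singleton fibre. If $X$ is distal, this forces $\pi_{d+1}$ to be a conjugacy. The remaining implication is immediate from Theorem~\ref{poin}.
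\end{proof}

The converse of the first assertion is false.

\begin{exmp}
Let $\alpha$ be irrational, and let $T\theta=(\theta_1+\alpha,\theta_2+\theta_1,\dots,\theta_{d+1}+\theta_d)$ on $\T^{d+1}$. This is a minimal $(d+1)$-step nilsystem, and its maximal $d$-step nilfactor is the projection to the first $d$ coordinates. It is not strongly $\F_{Poin_d}$-sensitive, as was shown in \cite{YY}.

Put $f(\theta)=1_{[0,1/2)}(\theta_{d+1})$. Let $X\subset\T^{d+1}\times\{0,1\}^\Z$ be the closure of the set of points $(\theta,(f(T^n\theta))_{n\in\Z})$ such that the orbit of $\theta$ avoids the discontinuities of $f$. Then $X$ is a minimal almost one-to-one extension of $\T^{d+1}$, so $X_{d+1}=\T^{d+1}$ and $X_d=\T^d$. Each $\theta$ with $\theta_{d+1}=0$ has at least two preimages in $X$. By Theorem~\ref{poin}, $X$ is strongly $\F_{Poin_d}$-sensitive.
\end{exmp}

\section{Dichotomies that do not exist}\label{secneg}

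Each part of Theorem~\ref{D} will follow from an example.

\subsection{Families with the Ramsey property}
Minimal proximal extensions of rotations that are not almost one-to-one are well known; see \cite{GW,DG}. We build one with an additional property, using a standard hierarchy of blocks.

\begin{prop}\label{ramsey}
There is a minimal proximal extension of an odometer that is strongly $\F$-sensitive for every family $\F$ that has the Ramsey property and contains all cofinite sets.
\end{prop}

\begin{proof}
We define sets $\cW_k$ of binary words of length $q_k$, with distinguished words $s_k\in\cW_k$. Let $\cW_0=\{0,1\}$, $s_0=0$ and $q_0=1$.

Given $\cW_k$, put $m=|\cW_k|$. Let $\cW_{k+1}$ consist of all concatenations of $2m+1$ words of $\cW_k$ that use every word of $\cW_k$, and use $s_k$ at least $m+1$ times. Fix a concatenation $t_k$ of $2m$ words that uses $s_k$ exactly $m+1$ times and every other word of $\cW_k$ once. Put $s_{k+1}=s_kt_k$. Then:
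\begin{enumerate}
\item[(a)] any two words of $\cW_{k+1}$ have a block $s_k$ in the same place;
\item[(b)] $vt_k\in\cW_{k+1}$ for every $v\in\cW_k$;
\item[(c)] if $l\ge k$, $u\in\cW_k$ and $t\in q_k\Z\cap[0,q_l)$, then some word of $\cW_l$ has $u$ at position $t$;
\item[(d)] any $u,u'\in\cW_k$ occur as consecutive blocks in some word of $\cW_{k+1}$.
\end{enumerate}
Properties (c) and (d) follow from (b), since the blocks of a word of $\cW_{k+1}$ may be permuted freely.

Let $O=\varprojlim\Z/q_k\Z$. Let $Y$ be the set of $(z,x)\in O\times\{0,1\}^\Z$ such that, for all $k$,
$$x[j,j+q_k)\in\cW_k\quad\text{whenever }j+z\equiv0\pmod{q_k}.$$
Let $T(z,x)=(z+1,\sigma x)$, where $\sigma$ is the shift. Choose the metric so that points with different symbols $x(0)$ are at distance at least $1$. By compactness, $Y$ contains a point $(0,x^*)$ such that $x^*[0,q_k)=s_k$ for all $k$.

For $u\in\cW_k$ put
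$$[u]=\{(z,x)\in Y:z\equiv0\ (\mathrm{mod}\ q_k),\ x[0,q_k)=u\}.$$
A given finite window of a point is covered by two consecutive blocks of any sufficiently high level. So by (d), every opene subset of $Y$ contains $T^a[u]$ for some $k$, some $u\in\cW_k$ and some $a\ge0$. Every orbit meets every set $[u]$, so $Y$ is minimal. By (a), the projection $Y\to O$ is proximal.

Let $U\supset T^a[u]$ with $u\in\cW_k$, and put $I=q_k\Z\cap[0,2q_{k+1})$. For $t\in I$, use (c) to find a word of $\cW_{k+2}$ with $u$ at position $t$. Let $x_t$ be obtained from $x^*$ by writing this word in place of $x^*[0,q_{k+2})=s_{k+2}$. Repeated use of (b) shows that $(0,x_t)\in Y$. Hence
$$y_t=T^{a+t}(0,x_t)\in U\qquad(t\in I).$$

For $n\ge q_{k+2}$, the central symbol of $T^ny_t$ is $x^*(n+a+t)$. The interval $[n+a,n+a+2q_{k+1})$ contains a full block of $x^*$ of level $k+1$, and this block uses every word of $\cW_k$. By (c), both symbols occur at each position among the words of $\cW_k$. So both symbols occur among the $x^*(n+a+t)$, $t\in I$.

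Thus the finitely many sets $D_{1/2}(y_t,y_{t'})$, $t,t'\in I$, cover a cofinite set. By the Ramsey property, one of them belongs to $\F$.
\end{proof}

\subsection{Conjugacy}
Let $S(\theta_1,\theta_2)=(\theta_1+\alpha,\theta_2+\theta_1)$ on $\T^2$, with $\alpha$ irrational and with the maximum metric. This is a minimal $2$-step nilsystem.

Let $O_2$ be the group of dyadic integers, and let $v_2$ be its valuation. The period-doubling system is
$$Z=\{(z,x)\in O_2\times\{0,1\}^\Z:x(n)\equiv v_2(z+n)\ (\mathrm{mod}\ 2)\text{ whenever }z+n\ne0\},$$
with $T(z,x)=(z+1,\sigma x)$. It is minimal. It is not distal, because the two points over $z=0$ are asymptotic.

\begin{prop}\label{toeplitz}
For every family $\F$, if $(Z,T)$ is strongly $\F$-sensitive, then so is $(\T^2,S)$.
\end{prop}

\begin{proof}
Let $\delta$ be a sensitivity constant for $Z$. Choose $L$ such that $(z,x)$ and $(z',x')$ are within $\delta$ whenever $z\equiv z'\pmod{2^L}$ and $x,x'$ agree on $[-L,L]$. Take $k\ge L$ with $2^{k-2}\ge L$, and put
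$$U_k=\{(z,x)\in Z:z\equiv2^{k-1}\ (\mathrm{mod}\ 2^k)\}.$$
The sequences of two points $u,v\in U_k$ can differ only on $2^{k-1}+2^k\Z$. Writing $\|\cdot\|$ for the distance to $\Z$, we get
$$D_\delta(u,v)\subset A_k:=\{n\in\Z_+:\|n/2^k\|\ge1/4\}.$$
Hence $A_k\in\F$ for all large $k$.

For $\theta\in\T^2$ and $\theta'=\theta+(2^{-k},0)$ we have $S^n\theta'-S^n\theta=(2^{-k},n2^{-k})$. So $D_{1/5}(\theta,\theta')\supset A_k$. Every opene subset of $\T^2$ contains such a pair for all large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
(1) Suppose that $\F$ has the Ramsey property, and that strong $\F$-sensitivity of a minimal system is equivalent to non-proximality of $\pi_d$, or of $X\to X_D$. A non-trivial weakly mixing minimal system has a trivial distal factor, and its pairs $(x,Tx)$ are not proximal. So it is strongly $\F$-sensitive.

Applying the definition to small opene sets, we see that $\F$ has members missing $[0,m]$ for every $m$. Hence $\F$ contains all cofinite sets. The system of Proposition~\ref{ramsey} is then strongly $\F$-sensitive, although its maps onto $X_d$ and $X_D$ are proximal. This is a contradiction.

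(2) The system $Z$ is not distal, so such a family would make it strongly $\F$-sensitive. By Proposition~\ref{toeplitz}, $(\T^2,S)$ would be strongly $\F$-sensitive too. But this system is distal, and it is a $d$-step pro-nilsystem for every $d\ge2$.
\end{proof}

\end{document}
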